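\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd,palatino}
\usepackage[normalem]{ulem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmm}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\GKS}{\mathcal{G}^{\mathrm{KS}}}
\newcommand{\GSV}{\mathcal{G}^{\mathrm{SV}}}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\va}{{\bv{a}}}
\newcommand{\vb}{{\bv{b}}}
\newcommand{\vc}{{\bv{c}}}
\newcommand{\vs}{{\bv{s}}}
\newcommand{\vt}{{\bv{t}}}
\newcommand{\vw}{{\bv{w}}}
\newcommand{\vx}{{\bv{x}}}
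\newcommand{\vy}{{\bv{y}}}
\newcommand{\vz}{{\bv{z}}}
\newcommand{\vzero}{{\bv{0}}}
\newcommand{\vone}{{\bv{1}}}
\newcommand{\zr}[1]{\llbracket #1\rrbracket}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\mult}{mult}

\title{Hitting Read-Once Algebraic Branching Programs in any Order,\\ by Counting Prefixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Forbes, Saptharishi and Shpilka~\cite{FSS13} that read-once oblivious algebraic branching programs (ROABPs) have small explicit hitting sets when the variable order is unknown. For $N$ variables, width $r$ and individual degree $<d$, the proof yields the stronger size bound $(Ndr)^{O(\lg N)}$ of Agrawal, Gurjar, Korwar and Saxena~\cite{AGKS15}, over every field with at least $(2Nd)^3$ elements.

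The two earlier proofs maintain spanning sets for the coefficients of partial matrix products, by rank concentration and by basis isolation respectively. Ours looks only at which monomials occur in the output polynomial. Its one piece of linear algebra is that a triangular matrix with nonzero diagonal has full rank. This shows that, at any cut of the program, the prefixes of the minimum-weight monomials take at most $r$ different weights. Counting and hashing do the rest.

The same fact shows that the particular generator of Forbes, Saptharishi and Shpilka is correct, even without its Shpilka--Volkovich summand.
\end{abstract}

\section{Introduction}

Polynomial identity testing (PIT) asks for a deterministic algorithm that decides whether an algebraic computation outputs the zero polynomial. A \emph{white-box} algorithm may inspect the computation. A \emph{black-box} algorithm may only evaluate it, so designing one amounts to listing points on which no nonzero polynomial of the class vanishes everywhere.

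Read-once oblivious algebraic branching programs are a standard test case, being an algebraic counterpart of small-space computation. Raz and Shpilka~\cite{RS05} solved the white-box problem in polynomial time. Forbes and Shpilka~\cite{FS13} solved the black-box problem in quasipolynomial time, provided that the order in which the variables are read is known. Forbes, Saptharishi and Shpilka~\cite{FSS13} removed this proviso for small individual degree, and Agrawal, Gurjar, Korwar and Saxena~\cite{AGKS15} then removed it for all degrees, with a simpler proof. In this work we simplify the proof further.

\subsection{The model}

We use the matrix form of Nisan's branching programs~\cite{Nis91}.

\begin{definition}[ROABP]
An \emph{ROABP} of width $\le r$ and individual degree $<d$, in the \emph{variable order} given by a permutation $\pi$ of $[N]$, is a product
\[
 f(\vx)=M_1(x_{\pi(1)})\,M_2(x_{\pi(2)})\cdots M_N(x_{\pi(N)}).
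\]
Each $M_i$ is a matrix with at most $r$ rows and $r$ columns, whose entries are univariate polynomials of degree $<d$. The matrix $M_1$ has one row and $M_N$ has one column. We write $\mathcal{C}_{N,d,r}$ for the class of polynomials so computed, over all orders $\pi$.
\end{definition}

A set $\cH\subseteq\F^N$ is a \emph{hitting set} for a class if each nonzero member of the class is nonzero at some point of $\cH$. It is \emph{$t$-explicit} if a point can be computed from its index in time $t$.

\subsection{Our results}

The main theorem of Forbes, Saptharishi and Shpilka~\cite[Theorem 6.5]{FSS13} gives, for $|\F|\ge\poly(N,d)$, a $\poly(N,d,r)$-explicit hitting set for $\mathcal{C}_{N,d,r}$ of size $\poly(N,d)^{O(d\lg r\lg N)}$.\footnote{Logarithms inside $O(\cdot)$ are read as being at least $1$.} We prove this in the following stronger form.

\begin{thmm}[Hitting set, informal version of Theorem~\ref{thm:main}]\label{thm:intro-main}
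If $|\F|\ge(2Nd)^3$, then $\mathcal{C}_{N,d,r}$ has a $\poly(N,d,r)$-explicit hitting set of size $(2Ndr)^{O(\lg N)}$.
\end{thmm}

As $r\le(2Nd)^{\lg r}$, this size is at most $(2Nd)^{O(\lg r\lg N)}$. The bound is due to \cite{AGKS15}; our contribution is the proof.

The formal statement in \cite{FSS13} also asserts that one particular polynomial map preserves nonzeroness. So that no part of their theorem is left out, we prove this as well. It is not needed for Theorem~\ref{thm:intro-main}.

\begin{thmm}[Generator, informal version of Theorem~\ref{thm:gen} and Corollary~\ref{cor:fss}]\label{thm:intro-gen}
Take a monomial map that keeps the monomials of degree $O(d\lg r)$ distinct. The sum of $\ceil{\lg N}$ independent scaled copies of this map preserves nonzeroness on $\mathcal{C}_{N,d,r}$. In particular, so does the generator of \cite{FSS13}.
\end{thmm}

\subsection{Related work}

\paragraph{Previous Work:} The proof in \cite{FSS13} builds on the rank concentration method of Agrawal, Saha and Saxena~\cite{ASS13}. It shifts the variables repeatedly, and analyzes the shifts through rank condensers, the Cauchy--Binet formula and a matroid argument.

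The closest work to ours, and the simplest earlier proof we know of, is that of Agrawal, Gurjar, Korwar and Saxena~\cite{AGKS15}. They view the program as a polynomial with matrix coefficients, and define what it means for a weight assignment to isolate a basis of these coefficients. They construct such weights by choosing greedy bases in blocks of doubling length, showing in each round that every discarded coefficient lies in the span of lighter ones. A separate lemma converts the isolated basis into a surviving monomial. We keep their plan of stacking one hash function per doubling, and our hitting set is theirs up to the choice of hash family and the use of several seed variables. What we remove is basis isolation: the greedy bases, the span invariant and the conversion lemma are all replaced by Lemma~\ref{lem:prefix}.

Guo and Gurjar~\cite{GG20} refined the size bound for small width, and we do not reprove their refinement. More recently, polynomial-size constructions were found for noncommutative branching programs, where one substitutes matrices, and for polynomials with few independent partial derivatives in characteristic zero; see \cite{BLMSSS26} and its references. Those results concern other models. A preprint of Singh and Singh~\cite{SS26} proposes a framework for unknown order that restricts the characteristic.

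\paragraph{The Rank Method:} That width bounds the rank across a cut goes back to Nisan~\cite{Nis91}. Our key lemma adapts a known consequence: the first nonzero antidiagonal of a rank-$r$ matrix has at most $r$ nonzero entries. This was used by Forbes and Shpilka~\cite{FS12} for low-rank recovery, and by Gurjar, Korwar and Saxena~\cite[Section 3.1]{GKS17} for ROABPs of known order. Bisht and Saxena~\cite{BS21}, and Hu, van Melkebeek and Morgan~\cite{HMM22}, exploit the related structure of the extreme homogeneous part of an ROABP. We apply the antidiagonal argument to arbitrary weights and to all cuts at once, and observe that nothing else about the model is then needed.

\paragraph{Isolation in Graphs:} Hashing on blocks of doubling length also isolates shortest paths in layered graphs, as in Kallampally and Tewari~\cite{KT16} and van Melkebeek and Prakriya~\cite{MP19}. There one uses that a unique shortest path is named by its endpoints, so that such paths are few. This count does not apply directly to an ROABP, whose paths can cancel. In our proof, weights of prefixes take over the role of endpoints.

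\subsection{Proof technique}

We seek weights on the variables under which $f$ has a unique lightest monomial. Write the exponent vector of each lightest monomial as a word, in the order in which the program reads the variables. At each position, the prefixes of these words take at most $r$ weights, for otherwise exchanging prefixes would exhibit a triangular submatrix that is too large. The weight of a subword is the difference of two prefix weights. So the subwords take only $\poly(N,r)$ weights in total, whatever weights we chose.

Suppose now that the subwords of length $\le\ell$ have distinct weights. Then there are only $\poly(N,r)$ of them, and hence only $\poly(N,r)$ subwords of length $\le2\ell$. One more hash function, used to break ties, gives distinct weights to those. After $\ceil{\lg N}$ doublings the whole words have distinct weights. Since they are all lightest, there is just one.

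\subsection{Organization}

Section~\ref{sec:tools} recalls two standard facts, and Section~\ref{sec:main} proves Theorem~\ref{thm:intro-main}. Section~\ref{sec:gen} proves Theorem~\ref{thm:intro-gen}.

\subsection{Notation and definitions}

We write $[N]=\{1,\ldots,N\}$, $\zr{d}=\{0,\ldots,d-1\}$ and $\lg=\log_2$. A monomial $\vx^\va$ is identified with its exponent vector $\va$, and has degree $|\va|_1$. It \emph{occurs} in $f$ if $\Coeff_\va(f)\neq0$.

A matrix $W\in\N^{m\times N}$ gives $\va$ the \emph{weight} $W\va$. Weights are compared lexicographically, with the top row most significant; this order is preserved by adding a common vector. For $f\neq0$, let $A_f(W)$ be the set of \emph{lightest} monomials, those of least weight among the monomials occurring in $f$. For $\vt=(t_1,\ldots,t_m)$, let $\vt^W$ be the vector whose $i$-th entry is $\prod_j t_j^{W_{j,i}}$. The substitution $\vx\leftarrow\vt^W$ sends $\vx^\va$ to $\vt^{W\va}$.

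Given a variable order $\pi$ and $0\le i\le N$, the \emph{prefix} $\va^{\le i}$ is the vector that agrees with $\va$ at $\pi(1),\ldots,\pi(i)$ and is zero elsewhere. The order appears only in the analysis.

\section{Tools}\label{sec:tools}

In this section we record the two standard facts that the proof uses, besides polynomial interpolation and Bertrand's postulate.

\paragraph{Cutting an ROABP:} Multiplying out the first $i$ matrices and the last $N-i$ matrices gives
\begin{equation}\label{eq:cut}
 f=\sum_{v\in[r]} g_v(x_{\pi(1)},\ldots,x_{\pi(i)})\cdot h_v(x_{\pi(i+1)},\ldots,x_{\pi(N)}).
\end{equation}

\paragraph{Hashing:} Fix a prime $p\ge d$. For $c\in\zr{p}$, let $\vw(c)=(c^1\bmod p,\ \ldots,\ c^N\bmod p)\in\N^N$. A \emph{hash matrix} is a matrix all of whose rows have this form.

\begin{lemma}[Klivans--Spielman~\cite{KS01}]\label{lem:hash}
If $S\subseteq\zr{d}^N$ and $|S|^2\le(p/N)^m$, then some hash matrix with $m$ rows is injective on $S$.
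\end{lemma}
\begin{proof}
If the row $\vw(c)$ gives the same weight to distinct $\va,\vb\in S$, then $c$ is a root of $\sum_i(a_i-b_i)z^i$ modulo $p$. This polynomial is nonzero modulo $p$, so it has at most $N$ roots. Hence $m$ independent random rows all fail on this pair with probability at most $(N/p)^m$. A union bound over the $\binom{|S|}{2}$ pairs finishes the proof.
\end{proof}

\section{Hitting Sets from Counting Prefixes}\label{sec:main}

In this section we prove the main theorem. We begin with the only step that uses the branching program.

\begin{lemma}[Few prefix weights]\label{lem:prefix}
Let $f\neq0$ have an ROABP of width $\le r$ in the order $\pi$. For every $W\in\N^{m\times N}$ and every $0\le i\le N$, the set $\{W\va^{\le i}:\va\in A_f(W)\}$ has at most $r$ elements.
\end{lemma}
\begin{proof}
Take $\va_1,\ldots,\va_k\in A_f(W)$ whose prefixes $\vb_j=\va_j^{\le i}$ satisfy $W\vb_1<\cdots<W\vb_k$, and put $\vc_j=\va_j-\vb_j$. Consider the $k\times k$ matrix
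\[
 C_{j,l}=\Coeff_{\vb_j+\vc_l}(f)=\sum_{v\in[r]}\Coeff_{\vb_j}(g_v)\Coeff_{\vc_l}(h_v),
\]
where the second equality is \eqref{eq:cut}. It has rank at most $r$, and its diagonal entries are nonzero. For $j<l$, the monomial $\vb_j+\vc_l$ is strictly lighter than the lightest monomial $\vb_l+\vc_l=\va_l$, so $C_{j,l}=0$. Thus $C$ is triangular of rank $k$, and $k\le r$.
\end{proof}

We now fix the parameters and define the hitting set.

\begin{construction}\label{con:H}
Let $N,d,r\ge1$ and $q=2Nd$. Let $p$ be the least prime $\ge Nq$, so that $p\le 2Nq\le q^2$. Let $m$ be the least integer with $q^m\ge(qr)^8$, and let $M=m(\ceil{\lg N}+1)$. Given $T\subseteq\F$ of size $q^3$, define
\[
 \cH=\{\bv{\tau}^W:\ W\text{ is a hash matrix with $M$ rows},\ \bv{\tau}\in T^M\}.
\]
That is, $\cH$ consists of the points $x_i=\prod_{j\in[M]}\tau_j^{(c_j^i\bmod p)}$, for $c_j\in\zr{p}$ and $\tau_j\in T$.
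\end{construction}

With these parameters, Lemma~\ref{lem:hash} separates any $(qr)^4$ vectors of $\zr{d}^N$ using $m$ rows. The next lemma applies it once per doubling.

\begin{lemma}[Isolation]\label{lem:isolate}
For every nonzero $f\in\mathcal{C}_{N,d,r}$ there is a hash matrix $W$ with $M$ rows such that $|A_f(W)|=1$.
\end{lemma}
\begin{proof}
Fix an order in which $f$ has width $\le r$. Define the set of \emph{subwords} of length $\le\ell$ by
\[
 S_\ell(W)=\{\va^{\le j}-\va^{\le i}:\ \va\in A_f(W),\ 0\le i\le j\le N,\ j-i\le\ell\}\subseteq\zr{d}^N.
\]
We show by induction on $k$ that some hash matrix $W$ with $m(k+1)$ rows is injective on $S_{2^k}(W)$. This suffices: for $k=\ceil{\lg N}$ the set $S_{2^k}(W)$ contains $A_f(W)$, on which $W$ is constant.

\uline{$k=0$:} At most $Nd$ vectors of $\zr{d}^N$ have at most one nonzero entry. Choose $m$ rows that separate them.

\uline{$k>0$:} Let $\ell=2^{k-1}$, and let $W$ be injective on $S_\ell(W)$. By Lemma~\ref{lem:prefix}, the prefixes of members of $A_f(W)$ take at most $(N+1)r\le qr$ weights over all positions. The weight of a subword is a difference of two of these, so injectivity gives $|S_\ell(W)|\le(qr)^2$. Each member of $S_{2\ell}(W)$ is a sum of two members of $S_\ell(W)$, so $|S_{2\ell}(W)|\le(qr)^4$.

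Append below $W$ another $m$ rows that separate $S_{2\ell}(W)$, and call the result $W'$. The new rows only break ties, so $A_f(W')\subseteq A_f(W)$. Hence $S_{2\ell}(W')\subseteq S_{2\ell}(W)$, and $W'$ is injective on this set.
\end{proof}

A unique lightest monomial cannot cancel, and this gives the theorem.

\begin{theorem}[Main]\label{thm:main}
Let $N,d,r\ge1$, and let $\F$ be any field with $|\F|\ge(2Nd)^3$. The set $\cH$ of Construction~\ref{con:H} is a hitting set for $N$-variate ROABPs of width $\le r$ and individual degree $<d$, in any variable order. It is $\poly(N,d,\lg r)$-explicit and has size at most $(2Ndr)^{45(\ceil{\lg N}+1)}$.
\end{theorem}
\begin{proof}
\uline{hitting set:} Let $f\neq0$ be in the class, and take $W$ from Lemma~\ref{lem:isolate}, with $A_f(W)=\{\va\}$. The coefficient of $\vt^{W\va}$ in $f(\vt^W)$ is $\Coeff_\va(f)\neq0$. The polynomial $f(\vt^W)$ has individual degree less than $Ndp\le q^3=|T|$, so it is nonzero at some point of $T^M$.

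\uline{size, explicitness:} We have $|\cH|\le(p\,|T|)^M\le q^{5M}$, and $q^m\le(qr)^9$ by the minimality of $m$. Each coordinate of a point is a product of $M=O(\lg N\lg r)$ powers of elements of $T$, with exponents below $p\le q^2$.
\end{proof}

\section{Sums of Monomial Maps}\label{sec:gen}

The hitting set theorem is now proved. In this section we treat the particular generator of \cite{FSS13}, which is a sum of monomial maps. We show that shifting by one summand halves the order of vanishing of $f$. From Section~\ref{sec:main} we use only Lemma~\ref{lem:prefix}.

For $f\neq0$, let $\mult_{\bv{\alpha}}(f)$ be the least degree of a monomial occurring in $f(\vx+\bv{\alpha})$. It is zero exactly when $f(\bv{\alpha})\neq0$. Fix $D\ge2d(\floor{\lg r}+1)$, and say that $W$ is \emph{separating} if it is injective on $\{\va\in\zr{d}^N:|\va|_1<D\}$.

The first lemma is a form of the known fact that a sparse polynomial has low multiplicity at the all-ones point $\vone$. Versions of its halving argument appear in \cite{ASS13,FSS13,GKST17}.

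\begin{lemma}\label{lem:sparse}
Let $h=\sum_\vb\vy^\vb h_\vb(\vz)$ have individual degree $<d$, and suppose that at most $k$ of the $h_\vb$ are nonzero. Then every nonzero $h_\vb$ satisfies $\mult_\vone(h)\le(d-1)\floor{\lg k}+\mult_\vone(h_\vb)$.
\end{lemma}
\begin{proof}
Let $\vz^\vc$ be a monomial of least degree in $h_\vb(\vz+\vone)$, and let $g(\vy)$ be the coefficient of $\vz^\vc$ in $h(\vy,\vz+\vone)$. Then $g$ is nonzero, it has at most $k$ monomials, and
\begin{equation}\label{eq:split}
 \mult_\vone(h)\le\mult_\vone(g)+\mult_\vone(h_\vb).
\end{equation}
It remains to show $\mult_\vone(g)\le(d-1)\floor{\lg k}$, which we do by induction on $k$. A single monomial does not vanish at $\vone$. Otherwise, expand $g=\sum_e y_i^e g_e$ in a variable on which two of its monomials differ. Some nonzero $g_e$ has at most $k/2$ monomials. Apply \eqref{eq:split} to this expansion. The first term on the right is then the multiplicity of a nonzero univariate polynomial of degree $<d$, so $\mult_\vone(g)\le(d-1)+\mult_\vone(g_e)$.
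\end{proof}

We apply this to the \emph{lightest part} of $f$, which is the sum of its terms with exponents in $A_f(V)$.

\begin{lemma}\label{lem:peel}
Let $V$ be separating, with top row $(1,\ldots,1)$. Let $f\in\mathcal{C}_{N,d,r}$ be nonzero, with lightest part $h$ under $V$, so that $h$ is homogeneous of degree $s=\mult_\vzero(f)$. Then $\mult_\vone(h)\le s/2$, and $\mult_\vone(h)=0$ if $s<D$.
\end{lemma}
\begin{proof}
We use induction on $s$.

\uline{$s<D$:} Here $V$ is both injective and constant on $A_f(V)$, so $h$ is a single term.

\uline{$s\ge D$:} Let $i<N$ be largest such that the prefixes $\va^{\le i}$, for $\va\in A_f(V)$, all have degree $<D$. Distinct such prefixes have distinct weights, so by Lemma~\ref{lem:prefix} there are at most $r$ of them. By the maximality of $i$, one of them, say $\vb$, has degree $|\vb|_1>D-d\ge2(d-1)\floor{\lg r}$.

View $f$ and $h$ as polynomials in $x_{\pi(1)},\ldots,x_{\pi(i)}$, and let $f_\vb$ and $h_\vb$ be their coefficients of $\vx^\vb$. Then $f_\vb\in\mathcal{C}_{N,d,r}$, as we may replace each of $M_1,\ldots,M_i$ by the appropriate one of its coefficient matrices. Since $\vb$ is a prefix of a lightest monomial, $h_\vb$ is the lightest part of $f_\vb$, and its degree is $s-|\vb|_1<s$. Lemma~\ref{lem:sparse} and the induction hypothesis give
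\[
 \mult_\vone(h)\le(d-1)\floor{\lg r}+(s-|\vb|_1)/2\le s/2.\qedhere
\]
\end{proof}

Iterating this bound yields the generator.

\begin{theorem}\label{thm:gen}
Let $N\ge2$ and $n=\ceil{\lg N}$, and let $W$ be separating. For every nonzero $f\in\mathcal{C}_{N,d,r}$, over any field, $f(u_1\vt_1^W+\cdots+u_n\vt_n^W)\neq0$, where the $u_j$ and $\vt_j$ are disjoint new variables.
\end{theorem}
\begin{proof}
\uline{one shift:} Let $V$ be $W$ with a row of ones added on top, and let $h$ be the lightest part of $f$ under $V$. Put $\bv{\tau}=(u,\vt)$ and $\bv{\alpha}=\bv{\tau}^V=u\vt^W$. Then
\[
 f(\alpha_1x_1+\alpha_1,\ldots,\alpha_Nx_N+\alpha_N)=\sum_\va\Coeff_\va(f)\,\bv{\tau}^{V\va}(\vx+\vone)^\va,
\]
and the coefficient of the lexicographically least monomial in $\bv{\tau}$ is $h(\vx+\vone)$. So, over $\F(u,\vt)$, every monomial of $h(\vx+\vone)$ occurs in the left side. It then occurs in $f(\vx+\bv{\alpha})$ too, since the two differ by scaling the variables by the nonzero $\alpha_i$. By Lemma~\ref{lem:peel}, $\mult_{\bv{\alpha}}(f)\le\mult_\vzero(f)/2$, and $\mult_{\bv{\alpha}}(f)=0$ if $\mult_\vzero(f)<D$.

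\uline{$n$ shifts:} Let $f_0=f$ and $f_j(\vx)=f_{j-1}(\vx+u_j\vt_j^W)$. Each $f_j$ is a nonzero member of $\mathcal{C}_{N,d,r}$ over the field obtained by adjoining the first $j$ groups of new variables. As $\mult_\vzero(f_0)\le N(d-1)$, the first $n-1$ shifts give $\mult_\vzero(f_{n-1})\le2(d-1)<D$. The last shift then gives $f_n(\vzero)\neq0$.
\end{proof}

Finally we match this to the statement in \cite{FSS13}, where $N=2^n$ and $D=2d(\floor{\lg r^2}+1)$. It involves two maps.
\begin{itemize}
\item The Klivans--Spielman map $\GKS(\vt,\vs)$ is $\poly(N,d,r)$-explicit and has individual degree $\poly(N,d)$. For any $N^D$ monomials of individual degree $<d$, some setting of $\vs$ sends them to distinct monomials in $\vt$.
\item The Shpilka--Volkovich map~\cite{SV09} is $\GSV(\vy,\vz)_i=\sum_j y_jL_i(z_j)$, where $j$ ranges over $\floor{\lg r^2}+1$ values and the $L_i$ are Lagrange interpolation polynomials.
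\end{itemize}

\begin{corollary}\label{cor:fss}
Let $\cG'=\sum_{j\in[n]}u_j\GKS(\vt_j,\vs_j)$. This map is $\poly(N,d,r)$-explicit and has individual degree $\poly(N,d)$. For $f\in\mathcal{C}_{N,d,r}$, we have $f\neq0$ if and only if $f\circ(\cG'+\GSV)\neq0$.
\end{corollary}
\begin{proof}
Degree and explicitness are inherited from $\GKS$, and the ``if'' direction is immediate. Let $f\neq0$. If $d=1$ then $f$ is constant, and if $N=1$ then $\cG'=0$ and $\GSV$ specializes to $y_1$; both cases are trivial. Otherwise there are at most $N^D$ monomials of individual degree $<d$ and degree $<D$, and they include the variables. So some setting of $\vs$ turns $\GKS(\vt,\vs)$ into $\vt^W$ with $W$ separating. Use this setting for every $\vs_j$, set $\vy=\vzero$, and apply Theorem~\ref{thm:gen}.
\end{proof}

\end{document}
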